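\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Alt}{\operatorname{Alt}}

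\begin{document}

\title[$E_8$-torsors]{Reduction of structure for $E_8$-torsors\\
and the Weyl group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Chernousov, Gille and Reichstein, all torsors under a
reductive group reduce to a single finite subgroup, which is an extension
of the Weyl group. We prove a converse for $E_8$ in characteristic zero.
If all $E_8$-torsors over fields reduce to a proper closed subgroup $H$,
then $H$ normalizes a maximal torus $T$, contains the $30$-torsion of $T$,
and maps onto a subgroup of index at most $2$ in the Weyl group.
Consequently the Galois group of every maximal torus in the generic group
of type $E_8$ has index at most $2$ in the Weyl group. We also deduce that
the torsors under a simply connected semisimple group reduce to a single
solvable subgroup if and only if the group has no factor of type $E_8$.
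\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

{\em Throughout this paper $k$ is an algebraically closed field of
characteristic zero.} Let $G$ be a linear algebraic group over $k$. We will
call a closed subgroup $H \subset G$ {\em sufficient} if
\begin{equation} \label{e.suff}
\text{$H^1(K,H) \to H^1(K,G)$ is surjective for every field $K/k$.}
\end{equation}
Chernousov, Gille and Reichstein showed in \cite{CGR1} that a reductive
group has a finite sufficient subgroup $S$, and in \cite{CGR2} they extended
this to torsors over semilocal rings. Their $S$ is an extension of the Weyl
group by a finite subgroup of a maximal torus.

Often a much smaller subgroup will do. Quadratic forms can be diagonalized,
and $\mu_2^3$ is sufficient in $G_2$. Belmans and Van den Bergh \cite{BV}
recently proved that division algebras of degree $5$ are cyclic, so that
$\mu_5^2$ is sufficient in $\operatorname{PGL}_5$, although the Weyl group
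is not solvable. The most interesting case is $G=E_8$. A question going back
to Tits, and discussed in \cite{CGR1}, asks whether every $E_8$-torsor is
split by a solvable extension. A solvable sufficient subgroup would give a
positive answer at once.

Our main result says that for $E_8$ there is almost no alternative to the
construction of \cite{CGR1,CGR2}. Denote by $W$ the Weyl group of $E_8$ and
by $W^+$ its rotation subgroup. It has index $2$ in $W$, and $W^+/\{\pm1\}$
is the simple group $\Omega_8^+(2)$.

\begin{thm} \label{thm1}
Let $G$ be the simple $k$-group of type $E_8$ and let $H \neq G$ be a
sufficient subgroup. Then there is a maximal torus $T \subset G$ such that

\smallskip
\begin{enumerate}
\item $T[30] \subset H \subset N_G(T)$,

\smallskip
\item the image of $H$ in $N_G(T)/T$ is $W$ or $W^+$.
\end{enumerate}
\end{thm}

In particular, every finite sufficient subgroup of $E_8$ has $\Omega_8^+(2)$
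as a composition factor, and its order is divisible by
$30^8\,|W^+| > 2 \cdot 10^{20}$.

A subgroup is sufficient as soon as the generic $G$-torsor reduces to it; see
\S\ref{sect.prel}. Thus Theorem~\ref{thm1} is a statement about one torsor,
or about the twist of $G$ by this torsor, the {\em generic group of type
$E_8$}.

\begin{thm} \label{thm2}
Let $\mathcal G$ be the generic group of type $E_8$ and $F$ its field of
definition. For every maximal $F$-torus $\mathcal T \subset \mathcal G$, the
image of $\Gal(\overline F/F)$ in the automorphism group of the character
lattice of $\mathcal T$ is $W$ or $W^+$.
\end{thm}

The point here is the word ``every''. As an application we show in
\S\ref{sect.thm2} that each non-trivial element of $\mathcal G(F)$ generates
a dense subgroup of a maximal torus, and that its characteristic polynomial
in the adjoint representation has an irreducible factor of degree $240$.

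Among simply connected groups, only $E_8$ behaves in this way.

\begin{thm} \label{thm3}
A simply connected semisimple $k$-group has a solvable sufficient subgroup
(equivalently, a finite solvable one) if and only if it has no factor of
type $E_8$.
\end{thm}

The closest earlier result known to us is due to Tits: some groups of type
$E_8$ have no proper non-trivial connected subgroups other than maximal tori.
Garibaldi and Gille \cite{GG} gave a simpler proof. Totaro's computation of
the torsion index of $E_8$ in \cite{To} implies that the Galois groups in
Theorem~\ref{thm2} have order divisible by $2880$; compare
$|W^+| = 348364800$. Note that our theorems cannot be proved one prime at a
time. Over an extension of degree prime to $p$, each $E_8$-torsor reduces to
a solvable group, namely the preimage in $N_G(T)$ of a Sylow $p$-subgroup of
$W$; see \cite[Lemma 3.1]{GOY}.

Our strategy is modelled on Amitsur's construction of noncrossed products
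\cite{Am}. We use valuations to show that a sufficient subgroup contains a
conjugate of every finite centralizer of an abelian subgroup
(\S\ref{sect.rigid}). We then play three such centralizers against each
other. The decisive one is a non-abelian group of order $2^{15}$, which
normalizes only $31$ maximal tori.

The classification of finite simple groups enters once, through
Theorem~\ref{thm.class}. It is not needed for Theorem~\ref{thm2}, nor for
Theorem~\ref{thm1} when $\dim H>0$.

We do not settle Tits' question. A torsor may be split by a solvable
extension without reducing to a solvable subgroup, and our results exclude
only the latter. We also do not know whether the case $W^+$ occurs in
Theorems~\ref{thm1} and~\ref{thm2}.

\section{Preliminaries}
\label{sect.prel}

Conjugates and closed overgroups of a sufficient subgroup are sufficient. If
$H'$ is sufficient in $H$ and $H$ is sufficient in $G$, then $H'$ is
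sufficient in $G$. We will need the following case of
\cite[Corollary 1.4, Lemma 5.1, Theorem 5.2]{CGR2}.

\begin{thm} \label{thm.cgr}
Let $H$ be a linear algebraic $k$-group with $H^0$ reductive, and let $T$ be
a maximal torus of $H$. Then $N_H(T)$ is sufficient in $H$, and $H$ has a
finite sufficient subgroup. \qed
\end{thm}

The last assertion holds for arbitrary $H$. Indeed, let $L$ be a Levi
subgroup of $H$. Since $H^1$ of a unipotent group vanishes in characteristic
zero, the map $H^1(K,H) \to H^1(K,L)$ is injective. Hence $L$ is sufficient
in $H$.

Fix an embedding $G \subset \GL_n$ and put $F=k(\GL_n/G)$. The {\em generic
$G$-torsor} is the generic fiber of $\GL_n \to \GL_n/G$. The next lemma is
standard.

\begin{lem} \label{lem.generic}
If the generic $G$-torsor reduces to a closed subgroup $H \subset G$, then
$H$ is sufficient.
\end{lem}

\begin{proof}
By assumption $\GL_n/H \to \GL_n/G$ has a section over a dense open subset
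$Y$. By Hilbert's Theorem 90, a $G$-torsor over $K$ is the fiber of
$\GL_n \to \GL_n/G$ over some $K$-point. Since $\GL_n(K)$ is dense in $\GL_n$,
we may translate this point into $Y$.
\end{proof}

Now suppose $G$ is of type $E_8$, with Lie algebra $\fg$; then $G=\Aut(\fg)$.
Let $T$ be a maximal torus and $\ft=\Lie(T)$. We identify both the character
and the cocharacter lattice of $T$ with the root lattice $\Lambda$, where
roots have norm $(\alpha,\alpha)=2$. Put
\[ V = T[2] = \Lambda/2\Lambda, \qquad q(x) = (x,x)/2 \bmod 2 \, . \]
A root $\alpha$ takes the value $(-1)^{(\alpha,v)}$ on $v \in T[2]$. The
quadratic form $q$ is non-degenerate of Witt index $4$. A {\em Lagrangian} is
a $4$-dimensional subspace $U \subset V$ on which $q$ vanishes; then
$U^{\perp}=U$. We recall the following facts; see
\cite[VI, \S4, Exercise 1]{Bou}.

\smallskip
(i) Reduction modulo $2$ is a bijection between the $120$ pairs $\pm\alpha$
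of roots and the vectors $v \in V$ with $q(v)=1$.

\smallskip
(ii) The map $W \to O(V,q)$ is surjective with kernel $\{\pm1\}$. The group
$W^+$ is the preimage of the simple group $\Omega=\Omega_8^+(2)$, which
consists of the isometries preserving each of the two families of
Lagrangians.

\smallskip
\noindent
The group $W^+$ is transitive on roots, because each root is fixed by some
reflection. If $\Gamma \subset W$ has odd order, then averaging over $\Gamma$
on $\Lambda \otimes \bbZ_{(2)}$ gives
\begin{equation} \label{e.odd}
\dim_k \ft^{\Gamma} = \dim_{\bbF_2} V^{\Gamma} \, .
\end{equation}

For a Lagrangian $U$, let $R_U \subset O(V,q)$ be the pointwise stabilizer of
$U$, and let $Q_U$ be its preimage in $W$. The elements of $R_U$ are the maps
\begin{equation} \label{e.RU}
v \mapsto v+f(v), \qquad
\text{$f \colon V/U \to U$ linear, \ $(v,f(v))=0$ for all $v$.}
\end{equation}
Thus $|R_U|=2^6$, $|Q_U|=2^7$ and $-1 \in Q_U \subset W^+$. The group $R_U$
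is the unipotent radical of the stabilizer of $U$ in $\Omega$.

\begin{lem} \label{lem.over}
Let $\Delta$ be a subgroup of $\Omega$ containing $R_U$. Then either
$\Delta=\Omega$, or $\Delta$ stabilizes a non-zero subspace of $V$ on which
$q$ vanishes.
\end{lem}

\begin{proof}
View $\Omega$ as the Chevalley group of type $D_4$ over $\bbF_2$. The second
alternative says that $\Delta$ lies in a proper parabolic subgroup. Both
alternatives are therefore preserved by triality. Applying a triality
automorphism, we may assume instead that $\Delta$ contains the unipotent
radical of the stabilizer $P$ of a vector $u \neq 0$ with $q(u)=0$.

If $(u,\delta u)=0$ for all $\delta \in \Delta$, then $q$ vanishes on the
span of the orbit $\Delta u$, and we are done. If $(u,\delta u) \neq 0$, then
$P$ and $\delta P\delta^{-1}$ are opposite maximal parabolic subgroups. The
subgroup of $\Delta$ generated by their unipotent radicals is normalized by
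their common Levi subgroup, hence by both of them, hence by $\Omega$. Since
$\Omega$ is simple, $\Delta=\Omega$.
\end{proof}

\begin{lem} \label{lem.irr}
For every odd prime $p$, the $W^+$-module $\Lambda/p\Lambda$ is irreducible.
\end{lem}

\begin{proof}
Let $x \neq 0$ lie in a submodule $X$. Choose a root $\alpha$ with
$(x,\alpha) \neq 0$, and roots $\beta,\gamma$ such that $\alpha,\beta,\gamma$
are pairwise orthogonal. Then $X$ contains
\[ (1-s_\alpha s_\beta)x+(1-s_\alpha s_\gamma)x-(1-s_\beta s_\gamma)x
   =2(x,\alpha)\alpha \, . \]
So $X$ contains $\alpha$, and by transitivity all roots.
\end{proof}

\section{Finite centralizers in sufficient subgroups}
\label{sect.rigid}

This section contains the only use of torsors in the proof of
Theorem~\ref{thm1}, apart from Theorem~\ref{thm.cgr}.

\begin{prop} \label{prop.rigid}
Let $G$ be a semisimple $k$-group and $A \subset G$ a finite abelian subgroup
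whose centralizer $C=Z_G(A)$ is finite. Then every sufficient subgroup of $G$
contains a conjugate of $C$.
\end{prop}

Abelian subgroups with finite centralizer were brought into the study of
torsors by Reichstein and Youssin \cite{RY}. The rigidity of the associated
loop torsors is exploited in \cite{GR} and \cite{GP}, and Ofek \cite{O} uses
the whole centralizer to bound essential dimension from below.
Proposition~\ref{prop.rigid} is a variant of these ideas, for which we give a
direct proof.

\begin{proof}
By \S\ref{sect.prel} it is enough to treat a finite sufficient subgroup $S$.

We first construct a valued field. Decompose the regular representation of
$C$ into eigenspaces $E=\bigoplus_\chi E_\chi$ for the central subgroup $A$.
Grade the symmetric algebra of $E$ by the free abelian group with basis
$(\epsilon_\chi)_{\chi \neq 1}$, placing $E_\chi$ in degree $\epsilon_\chi$
for $\chi \neq 1$ and $E_1$ in degree $0$. Order this group lexicographically.
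Taking the lowest degree defines a $C$-invariant valuation on the fraction
field $L$ of the symmetric algebra. Its residue field consists of the
quotients of homogeneous elements of equal degree. On this field $A$ acts
trivially, and $C/A$ acts faithfully because it does so on $E_1$. Hence
$L/L^C$ has decomposition group $C$ and inertia group $A$.

Extend the valuation to $\overline L$, with valuation ring $\mathcal O$,
maximal ideal $\fm$ and residue field $\kappa$. Let
$I \subset D \subset \Gal(\overline L/L^C)$ be the inertia and decomposition
groups, and let $K$ be the fixed field of $D$. Restriction to $L$ gives a
homomorphism
\[ \varphi \colon D \to C, \qquad \varphi(D)=C, \quad \varphi(I)=A \, . \]
Moreover $I$ is abelian, since $\kappa$ has characteristic zero; see
\cite[Chapter 5]{EP} for these facts.

As $D$ acts trivially on $G(k)$, we may regard $\varphi$ as a cocycle. Its
class in $H^1(K,G)$ comes from $S$. Thus there are a continuous homomorphism
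$\psi \colon D \to S$ and $g \in G(\overline L)$ with
\begin{equation} \label{e.cob}
\psi(\sigma)=g^{-1}\varphi(\sigma)\,\sigma(g) \qquad (\sigma \in D).
\end{equation}

We claim that $g \in G(\mathcal O)$. Put $\fg=\Lie(G)$. Since $\psi(I)$ is
abelian, $\fg$ has a $k$-basis of eigenvectors for $\psi(I)$. Let $e$ be one
of them, say $\psi(\sigma)e=\lambda(\sigma)e$ for $\sigma \in I$. Suppose
that $ge \notin \fg \otimes \mathcal O$. Then there is $c \in \fm$ such that
$y=c\,ge$ lies in $\fg \otimes \mathcal O$ and has non-zero image
$\overline y \in \fg \otimes \kappa$. For $\sigma \in I$,
equation~\eqref{e.cob} gives
\[ \varphi(\sigma)\,\sigma(y)=\sigma(c)\,g\,\psi(\sigma)e
   =\lambda(\sigma)\frac{\sigma(c)}{c}\;y \, . \]
Here $\sigma(c)/c$ is a unit, and $\sigma$ acts trivially on $\kappa$. Hence
$\overline y$ is an eigenvector for $\varphi(I)=A$. On the other hand, the
eigenvalues of $\ad y$ are $c$ times those of $\ad e$, so they lie in $\fm$.
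Thus $\overline y$ is nilpotent. By the Jacobson--Morozov theorem there is
$h \in \fg \otimes \kappa$ with $[h,\overline y]=2\overline y$. As
$\overline y$ is an eigenvector for $A$, the average of $h$ over $A$
satisfies the same equation. But this average lies in
$\fg^A \otimes \kappa=\Lie(C) \otimes \kappa=0$, a contradiction.

So $g$ maps $\fg \otimes \mathcal O$ into itself. It has determinant $1$ on
$\fg$, and $G \to \SL(\fg)$ is a finite morphism. The claim follows.

Let $\overline g \in G(\kappa)$ be the reduction of $g$. By \eqref{e.cob} it
is a $\kappa$-point of the $k$-variety
\[ \{ z \in G \mid \psi(\sigma)=z^{-1}\varphi(\sigma)z
   \ \text{ for all } \sigma \in I \} \, . \]
This variety is non-empty, so it is a coset of the finite group $C$.
Therefore $\overline g \in G(k)$, and $\overline g$ is fixed by $D$. Reducing
\eqref{e.cob} once more, we obtain
$\psi(\sigma)=\overline g^{\,-1}\varphi(\sigma)\overline g$ for all
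$\sigma \in D$. Hence $\overline g^{\,-1}C\,\overline g=\psi(D) \subset S$.
\end{proof}

\section{Some finite subgroups of $E_8$}
\label{sect.subgroups}

In this section and the next two, $G$ is of type $E_8$. The subgroups
described below are well known; see \cite{Al,Th,EK}. What we need to
understand is how they can act on a maximal torus.

\begin{lem} \label{lem.two}
There is a subgroup $A \cong (\bbZ/2)^5$ of $G$ whose centralizer $C$ has
order $2^{15}$ and has the following properties.

\smallskip
(a) Every irreducible $C$-submodule of $\fg$ is a Cartan subalgebra.

\smallskip
(b) If $C$ normalizes a maximal torus $T$, then $C \cap T=T[2]$, and the
image of $C$ in $N_G(T)/T$ is $Q_U$ for some Lagrangian $U \subset T[2]$.
\end{lem}

\begin{proof}
By a {\em triple} $(T,U,n)$ we mean a maximal torus $T$, a Lagrangian
$U \subset V=T[2]$, and an involution $n \in N_G(T)$ acting on $\ft$ as $-1$.
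Triples exist: take for $n$ a Chevalley involution. Fix one, and put
$A=U \times \langle n \rangle$ and $C=Z_G(A)$.

No root is trivial on $U$, since $q$ vanishes on $U^\perp=U$. Thus
$Z_G(U)^0=T$, and $Z_G(U)$ is the preimage of $Q_U$ in $N_G(T)$. Clearly
$C \cap T=T[2]$. For $x \in Z_G(U)$ we have $xnx^{-1} \in Tn$, so
$xnx^{-1}=s^2n=sns^{-1}$ for some $s \in T$, and $s^{-1}x \in C$. This gives
an exact sequence
\begin{equation} \label{e.C}
1 \to T[2] \to C \to Q_U \to 1 \, .
\end{equation}
In particular $|C|=2^{15}$ and $\fg^A=0$.

For a non-trivial character $\chi$ of $A$, let $\fg_\chi$ be its eigenspace.
It is a $C$-submodule. If $\chi$ is trivial on $U$ then $\fg_\chi=\ft$.
Otherwise $\chi|_U$ is given by pairing with the vectors of a coset
$v+U \neq U$. Since $q(v+u)=q(v)+(v,u)$, this coset contains exactly eight
vectors with $q=1$. By \eqref{e.RU} they are permuted transitively by $R_U$.
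They correspond to eight pairs of roots $\pm\alpha$. The involution $n$
interchanges the root spaces of $\alpha$ and $-\alpha$, so each pair
contributes one line to $\fg_\chi$. The group $T[2]$ acts on these eight
lines by distinct characters, and $C$ permutes them transitively. We conclude
that
\begin{equation} \label{e.irr}
\text{$\fg_\chi$ is an irreducible $C$-module whenever $\chi|_U \neq 1$.}
\end{equation}
We also see that all $31$ spaces $\fg_\chi$ have dimension $8$.

Now let $\chi \neq 1$ be arbitrary, and put $U_\chi=\ker\chi$ and
$T_\chi=Z_G(U_\chi)^0$. The reductive group $T_\chi$ has Lie algebra
$\fg_\chi$, and $[\fg_\chi,\fg_\chi] \subset \fg^A=0$. So $T_\chi$ is a
maximal torus, and $U_\chi \subset T_\chi[2]$. No root of $T_\chi$ is trivial
on $U_\chi$. By \S\ref{sect.prel}(i), $q$ vanishes on the $4$-dimensional
space $U_\chi^\perp$. Hence $U_\chi^\perp$ is a Lagrangian and is equal to
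$U_\chi$. Any $a \in A \setminus U_\chi$ acts on $\fg_\chi$ as $-1$. Thus
$(T_\chi,U_\chi,a)$ is again a triple, and it gives the same groups $A$
and $C$.

Applying \eqref{e.irr} to one of these triples with $U_\chi \neq U$, we find
that $\ft$ is irreducible as well. So the $\fg_\chi$ are irreducible and
pairwise non-isomorphic, and $\fg$ has no other irreducible $C$-submodules.
This proves (a). It also shows that the $T_\chi$ are the only maximal tori
normalized by $C$. Part (b) is now \eqref{e.C} for the triple
$(T_\chi,U_\chi,a)$.
\end{proof}

\begin{lem} \label{lem.odd}
There are abelian subgroups $M_3, M_5 \subset G$, of orders $3^5$ and $5^3$,
with finite centralizers.
\end{lem}

\begin{proof}
For $p=3$, respectively $p=5$, let $w \in W$ be a Coxeter element of a
subsystem of type $4A_2$, respectively $2A_4$. Then $1+w+\dots+w^{p-1}=0$,
and the fixed group $T^w$ has order $\det(1-w)=p^{8/(p-1)}$. Lift $w$ to
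$n \in N_G(T)$. Since $n^p \in T^w$, the group $M_p=\langle T^w,n \rangle$ is
abelian of the required order.

The characters trivial on $T^w$ are the elements of $(1-w)\Lambda$. Suppose
$\alpha=(1-w)x$ is a root, and put $z=(1-w)^{(p-1)/2}x$. The adjoint of $1-w$
is $-w^{-1}(1-w)$, and $(1-w)^{p-1} \equiv 0 \pmod p$. Hence $p$ divides
$(z,z)$. But for $p=3$ we have $z=\alpha$ and $(z,z)=2$. For $p=5$ we have
$z=\alpha-w\alpha$ and $(z,z) \in \{2,4,6,8\}$. So no root is trivial on
$T^w$, and $\fg^{M_p}=\ft^w=0$.
\end{proof}

\begin{lem} \label{lem.six}
There is an abelian subgroup
$B=B_2 \times B_3 \cong (\bbZ/2)^3 \times (\bbZ/3)^3$ of $G$, with finite
centralizer, having the following property: if $B_3$ normalizes a maximal
torus $T$, then it stabilizes no Lagrangian in $T[2]$.
\end{lem}

\begin{proof}
Under the subgroup $G_2 \times F_4$ of $G$ we have
\[ \fg=\fg_2 \oplus \mathfrak f_4 \oplus (V_7 \otimes V_{26}) \, , \]
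where $V_7$ and $V_{26}$ are the trace zero parts of the octonion algebra and
the Albert algebra. Let $B_2 \subset G_2$ define the standard
$(\bbZ/2)^3$-grading of the octonions, and let $B_3 \subset F_4$ define the
$(\bbZ/3)^3$-grading of the Albert algebra. We use the following facts from
\cite[Chapters 4 and 5]{EK}: $\fg_2^{B_2}=0$, and each of the $26$
non-trivial characters of $B_3$ occurs once in $V_{26}$ and twice in
$\mathfrak f_4$. It follows that $\fg^{B_3}=\fg_2$ and $\fg^B=0$. Each
non-trivial character of $B_3$ occurs $9$ times in $\fg$, so every
$b \neq 1$ in $B_3$ has trace $14-9=5$ on $\fg$.

Suppose $B_3$ normalizes $T$ and stabilizes a Lagrangian $U \subset V$. Then
$V \cong U \oplus U^*$ as a $B_3$-module. The non-trivial irreducible
$\bbF_2[B_3]$-modules have dimension $2$. So if $U^{B_3} \neq 0$, then
$\dim U^{B_3} \geq 2$, and $\dim \ft^{B_3} \geq 4$ by \eqref{e.odd}. This is
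impossible, since $\fg^{B_3}=\fg_2$ has rank $2$.

Hence $U$ is a sum of two non-trivial irreducible modules. A group is not the
union of two proper subgroups, so some $b \in B_3$ acts non-trivially on both.
Then $V^b=0$, and $\ft^b=0$ by \eqref{e.odd}. In particular $b$ fixes no root,
and its trace on $\fg$ is equal to its trace on $\ft$, which is $-4$. This
contradicts the value $5$ found above.
\end{proof}

\section{Proof of Theorem~\ref{thm1}}
\label{sect.thm1}

A finite subgroup of $E_8(\bbC)$ is called {\em Lie primitive} if it lies in
no proper closed subgroup of positive dimension. In the last step of the
proof we will use the following known result. Part (a) is due to Borovik
\cite{Bo}, building on Alekseevskii \cite{Al}; see also \cite{CG}. Part (b) is
read off from the list of Griess and Ryba \cite{GrR}.

\begin{thm} \label{thm.class}
(a) A Lie primitive finite subgroup of $E_8(\bbC)$ is almost simple, or has
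socle $\Alt_5 \times \Alt_6$, or lies in a subgroup of the form
$5^3.\SL_3(5)$ or $2^{5+10}.\SL_5(2)$.

\smallskip
(b) Let $L$ be a non-abelian finite simple subgroup of $E_8(\bbC)$ such that
$5^3$ divides $|\Aut(L)|$. Then $L$ is one of $\operatorname{PSL}_3(5)$,
$\operatorname{PSp}_4(5)$, $\Alt_{15}$, $\Alt_{16}$, $\Alt_{17}$. \qed
\end{thm}

Let $H \neq G$ be sufficient. By Proposition~\ref{prop.rigid}, $H$ contains
conjugates of the groups $C$, $M_3$, $M_5$ and $B$ of \S\ref{sect.subgroups}.
Conjugating each of them separately, we may assume that
\[ C,\ M_3,\ M_5,\ B \subset H \, . \]
We distinguish three cases.

\medskip
\noindent {\bf Case 1. $H$ normalizes a maximal torus $T$.}
Let $\Gamma$ be the image of $H$ in $W$, and let $\Delta$ be the image of
$\Gamma \cap W^+$ in $\Omega$. By Lemma~\ref{lem.two}(b), $H$ contains $T[2]$
and $\Gamma$ contains $Q_U$ for some Lagrangian $U$. So $R_U \subset \Delta$.
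The groups $M_5$ and $B_3$ have odd order, so they also act on $V$ through
$\Delta$.

Suppose $\Delta \neq \Omega$. By Lemma~\ref{lem.over}, $\Delta$ stabilizes a
subspace $X \neq 0$ on which $q$ vanishes. Since $M_5$ has finite
centralizer, $\ft^{M_5}=0$, and $V^{M_5}=0$ by \eqref{e.odd}. Thus $M_5$ acts
non-trivially on $X$. As $|\GL_3(\bbF_2)|=168$ is prime to $5$, we must have
$\dim X=4$. Then $X$ is a Lagrangian stabilized by $B_3$, contrary to
Lemma~\ref{lem.six}. Hence $\Delta=\Omega$. Since
$-1 \in Q_U \subset \Gamma$, we obtain $W^+ \subset \Gamma$.

It remains to show that $T[3]$ and $T[5]$ lie in $H$. We have
$|W|=2^{14}\cdot3^5\cdot5^2\cdot7$, and the Sylow $3$-subgroups of $W$ are
non-abelian because $W$ contains the symmetric group $S_9$. So neither $M_3$
nor $M_5$ embeds in $W$. Therefore $H \cap T[p] \neq 1$ for $p=3,5$. This
subgroup is stable under $W^+$, and by Lemma~\ref{lem.irr} it is all of
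$T[p]$. This proves the theorem in Case 1.

\medskip
\noindent {\bf Case 2. $\dim H>0$.}
The Lie algebra of the unipotent radical of $H$ is a $C$-submodule of $\fg$
consisting of nilpotent elements. By Lemma~\ref{lem.two}(a) it is zero, so
$H^0$ is reductive. By the same lemma $\Lie(H)$ contains a Cartan subalgebra,
so $H$ contains a maximal torus $T$ of $G$.

By Theorem~\ref{thm.cgr}, $N_H(T)$ is sufficient in $H$, hence in $G$. By
Case 1 its image in $W$ contains $W^+$, and is therefore transitive on the
roots of $G$. Since $H \neq G$, no root space lies in $\Lie(H)$. Thus
$H^0=T$, and we are in Case 1.

\medskip
\noindent {\bf Case 3. $H$ is finite.}
Suppose first that $H$ normalizes a Lie subalgebra $\fh$ with
$0 \neq \fh \neq \fg$. Then $N_G(\fh)$ is sufficient and has positive
dimension. It is a proper subgroup because $\fg$ is simple. By Case 2 it
normalizes a maximal torus. So does $H$, and we are in Case 1.

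Suppose now that there is no such $\fh$; we will derive a contradiction. The
group $H$ is defined over a countable algebraically closed subfield $k_0$ of
$k$, which we embed in $\bbC$. The $H$-stable subalgebras of a given dimension
form a $k_0$-variety, so there is no such $\fh$ over $\bbC$ either. Hence $H$
is Lie primitive in $E_8(\bbC)$.

The order of $H$ is divisible by $2^{15} \cdot 5^3$. The $5$-parts of
$|\Aut(\Alt_5 \times \Alt_6)|$ and $|2^{5+10}.\SL_5(2)|$ are $25$ and $5$,
and the $2$-part of $|5^3.\SL_3(5)|$ is $2^5$. By Theorem~\ref{thm.class}(a),
$H$ is almost simple. Thus $C$ embeds in $\Aut(L)$, where $L$ is one of the
five groups in Theorem~\ref{thm.class}(b). The $2$-parts of $|\Aut(L)|$ are
$2^6$, $2^7$, $2^{11}$, $2^{15}$ and $2^{15}$, respectively. So $C$ is
isomorphic to a Sylow $2$-subgroup of $S_{16}$. But such a group has center
of order $2$, whereas the center of $C$ contains $A$. This contradiction
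finishes the proof of Theorem~\ref{thm1}. \qed

\begin{remark} \label{rem.charp}
If $H$ satisfies \eqref{e.suff} over some base field of characteristic zero,
then it does so over the algebraic closure. Thus Theorem~\ref{thm1} restricts
the possible subgroups over any such field, and a fortiori the subgroups that
work for all semilocal rings. In positive characteristic the situation is
different. Over $\overline{\bbF}_p$, the finite group of points in
\cite[Corollary 1.4]{CGR2} lies in $E_8(\bbF_q)$ for some $q$. So all torsors
over perfect fields containing $\overline{\bbF}_p$ reduce to $E_8(\bbF_q)$,
which normalizes no maximal torus.
\end{remark}

\section{Proof of Theorem~\ref{thm2} and an application}
\label{sect.thm2}

The variety of maximal tori of $\mathcal G$ is the twist of $G/N_G(T)$ by the
generic torsor. Hence a maximal $F$-torus $\mathcal T$ yields a cocycle $z$
with values in $N_G(T)$, representing the generic torsor, such that
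$\mathcal T$ is the twist of $T$ by $z$; cf.\ \cite[Lemma 5.1]{CGR2}. The
Galois group acts on the characters of $\mathcal T$ through the homomorphism
$\Gal(\overline F/F) \to W$ induced by $z$. Let $\Gamma$ be its image, and
let $H$ be the preimage of $\Gamma$ in $N_G(T)$. Then $z$ takes values in
$H$, so $H$ is sufficient by Lemma~\ref{lem.generic}. By Case 1 of
\S\ref{sect.thm1}, $\Gamma$ contains $W^+$. \qed

\begin{cor} \label{cor.elements}
Let $g \neq 1$ be an element of $\mathcal G(F)$. Then $g$ generates a Zariski
dense subgroup of a maximal torus. Its characteristic polynomial on
$\Lie(\mathcal G)$ is $(x-1)^8f(x)$, where $f$ is irreducible over $F$ of
degree $240$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm2}, all maximal $F$-tori of $\mathcal G$ are anisotropic.
By the Jacobson--Morozov theorem, $\mathcal G(F)$ then has no unipotent
elements other than $1$. So $g$ is semisimple and lies in a maximal $F$-torus
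$\mathcal T$.

Since $F$ contains all roots of unity, a point of prime order $p$ in
$\mathcal T(F)$ would give a non-zero $W^+$-fixed vector in
$\Lambda/p\Lambda$. There is no such vector: use $-1 \in W^+$ for odd $p$,
and the element $w$ of order $5$ from Lemma~\ref{lem.odd} for $p=2$. Hence
$g$ has infinite order.

The characters of $\mathcal T$ that are trivial on $g$ therefore form a
sublattice of infinite index in $\Lambda$. It is stable under $W^+$, and
$\Lambda \otimes \bbQ$ is irreducible by Lemma~\ref{lem.irr}. So this
sublattice is zero, which proves the first assertion. In particular the $240$
values $\alpha(g)$, where $\alpha$ runs over the roots, are distinct. They
form one Galois orbit, because $W^+$ is transitive on roots.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}
\label{sect.thm3}

By \S\ref{sect.prel}, a solvable sufficient subgroup contains a finite one. A
simply connected semisimple group is the direct product of its simple
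factors. Products of sufficient subgroups are sufficient, and so is the
projection of a sufficient subgroup to a factor. We may thus assume that $G$
is almost simple. For $G=E_8$ there is no solvable sufficient subgroup, by
Theorem~\ref{thm1}. In the other types we exhibit one by standard arguments.

\medskip
\noindent {\bf Classical types.}
The groups $\SL_n$ and $\operatorname{Sp}_{2n}$ have no non-trivial torsors
over fields. Quadratic forms can be diagonalized, so the diagonal subgroup
$\mu_2^{n-1}$ is sufficient in $\operatorname{SO}_n$. Let $S$ be its preimage
in $\Spin_n$, a finite $2$-group. Since
$\Spin_n/S=\operatorname{SO}_n/\mu_2^{n-1}$, every twist of this variety by a
$\Spin_n$-torsor has a rational point. So $S$ is sufficient.

\medskip
\noindent {\bf Types $G_2$ and $F_4$.}
The Weyl groups have orders $12$ and $1152$ and are solvable. By
Theorem~\ref{thm.cgr} we may take $N_G(T)$.

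\medskip
\noindent {\bf Types $E_6$ and $E_7$.}
Let $E$ be the sum of two copies of a minuscule representation, of dimension
$27$ or $56$. The connected stabilizers in general position are $E_6$ for
$E_7$ on $V_{56}$, $F_4$ for $E_6$ on $V_{27}$, and the long root subgroup
$\Spin_8$ for $F_4$ on $V_{26}$; see the tables in \cite{PV}. Moreover
$V_{56}=V_{27} \oplus V_{27}^* \oplus k^2$ under $E_6$, and
$V_{27}=V_{26} \oplus k$ under $F_4$. It follows that on a dense open
$G$-stable subset $E_0 \subset E$, the stabilizer subalgebras are conjugate
to one subalgebra $\fl$ of type $D_4$, generated by root spaces for a maximal
torus $T$ of $G$. Put $H=N_G(\fl)$. Sending a vector to its stabilizer
subalgebra gives an equivariant map $E_0 \to G/H$.

The twist of $E$ by a $G$-torsor over $K$ is a vector space. So the twist of
$E_0$ has a $K$-point, and hence so does the twist of $G/H$. Thus $H$ is
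sufficient. The group $H^0$ is reductive and contains $T$, so $N_H(T)$ is
sufficient by Theorem~\ref{thm.cgr}. The group $N_H(T)/T$ preserves the root
system of $\fl$ and its orthogonal complement, which has dimension at most
$3$. It therefore embeds in $\Aut(D_4) \times \GL_3(\bbQ)$, and its order has
no prime factors other than $2$ and $3$. By Burnside's theorem $N_H(T)$ is
solvable. \qed

\end{document}
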